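\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{emp}[theorem]{}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{New Points on Curves in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a separable extension of degree $d$ of an infinite field. When ${\rm char}(K)\neq2$, Liu and Lorenzini found, in each positive genus $g\geq\lfloor d/4\rfloor$, infinitely many curves over $K$ having a closed point with residue field $L$. We prove that in characteristic $p>0$, including $p=2$, infinitely many such curves exist in every genus $g\geq(p-1)/2$, however large $d$ is. We also determine the characteristics in which the statement holds for all $L/K$ and all $g\geq1$: they are exactly $2$, $3$, $5$, and $7$.

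\medskip\noindent
{\tiny KEYWORDS} New point, additive polynomial, Artin--Schreier cover.

\noindent
{\tiny MATHEMATICS SUBJECT CLASSIFICATION: 11G05, 11G30, 14G05, 14G17}
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite extension of fields, and let $X/K$ be a curve. A point of $X(L)$ is called \emph{new} when its field of definition over $K$ is all of $L$. Liu and Lorenzini \cite{LL} ask for which integers $g\geq1$ some curve of genus $g$ over $K$ has a new point over $L$. Their main theorem (\cite{LL}, 2.1 and 2.2) concerns separable extensions $L_1,\dots,L_t$, of total degree $d\geq7$, of an infinite field $K$ with ${\rm char}(K)\neq2$. For each $g\geq\lfloor d/4\rfloor$, it gives infinitely many hyperelliptic curves of genus $g$ with new points over all the $L_i$. In its most precise form it reaches $d=4g+6$. In characteristic $2$, they reach $d=2g+6$ (\cite{LL}, 7.3).

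We show here that in positive characteristic, the lower bound on $g$ can be replaced by one which does not involve the extensions.

\medskip\noindent
{\bf Theorem (see \ref{main}).} {\it Let $K$ be an infinite field of characteristic $p>0$, and let $L_1,\dots,L_t$ be any finite separable extensions of $K$. For every integer $g\geq(p-1)/2$, there are infinitely many curves $X/K$ of genus $g$, no two isomorphic over $\overline K$, which carry distinct new points $P_i\in X(L_i)$, $i=1,\dots,t$. When $p=2$, the curves can be chosen hyperelliptic.}

\medskip
Theorem \ref{main} also controls the relations among the points in the Jacobian. One would like to have no condition on $g$ at all, and we determine when this is possible.

\medskip\noindent
{\bf Theorem (see \ref{sharp}).} {\it Let $p$ be a prime or $0$. Infinitely many curves as above exist for all infinite fields $K$ of characteristic $p$, all $L_1,\dots,L_t$, and all $g\geq1$, if and only if $p\in\{2,3,5,7\}$.}

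\medskip
If only one curve is wanted, we can treat more characteristics, and sometimes inseparable extensions.

\medskip\noindent
{\bf Theorem (see \ref{small} and \ref{insep}).} {\it Let $L/K$ be a finite extension in characteristic $p>0$. Some curve $X/K$ of genus $g$ has a new point over $L$ in each of the following cases.
\begin{enumerate}[\rm (1)]
\item $L/K$ is separable, $p\leq29$, and $g\geq2$.
\item $K$ is a global field, $p\leq3$, and $g\geq1$.
\end{enumerate}}

\medskip
Conjecture 1.1 of \cite{LL} asks, for each $g\geq2$, for a separable extension over which no curve of genus $g$ has a new point. By the above, such an extension cannot have characteristic $p$ with $0<p\leq\max(29,2g+1)$.

We do not improve the bound $4g+6$ in characteristic $0$. For odd $p$, we obtain hyperelliptic curves only in special genera. Our results for $p\geq11$ and $2\leq g<(p-1)/2$ are partial, and the first pair in this range for which we construct no curve is $(p,g)=(31,2)$.

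The method of \cite{LL} rests on the approximate square root of a polynomial. Suresh \cite{Sur} interpreted it as a twist of a construction of Mestre and Shioda. He used N\'eron's specialization theorem to control the relations among the points, again for $d\leq4g+6$ and ${\rm char}(K)\neq2$ (\cite{Sur}, 1.5), and we borrow this use of specialization. For certain Kummer extensions of degree dividing $p^m+1$, curves of fixed genus with new points appear in \cite{LL}, 4.2, following \cite{CUV}. Base change by additive polynomials is used to produce many points, or large ranks, by Concei\c c\~ao \cite{Con} and by Pries and Ulmer \cite{PU}. Our starting point is that a connected fiber product of additive covers of the line is again a line, and that over a perfect field this survives twisting by any \'etale algebra (\ref{line}). In Section \ref{families} we construct, in each genus $g\geq(p-1)/2$, a family of curves swept out by such covers.

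\begin{convention}
A \emph{curve} is smooth, projective, and geometrically connected. As in \cite{LL}, hyperelliptic curves may have genus $1$, and a point on one is \emph{special} if it has the same residue field as its image in $\PP^1$. The letter $q$ denotes a power $p^m$ with $m\geq1$, and $K^{\pf}$ is the perfect closure of $K$. \'Etale algebras are finite and non-zero. An \'etale $K$-algebra $A$ of degree $d$ has $d$ homomorphisms $\sigma_1,\dots,\sigma_d$ to $\overline K$ over $K$. The \emph{conjugates} of an element of $A$, or of an $A$-valued point, are its images under the $\sigma_i$.
\end{convention}

\section{Additive polynomials}

\begin{emp}\label{free}
Let $X/K$ be a curve with a point $O\in X(K)$, and let $A=L_1\times\dots\times L_t$ be \'etale of degree $d$. We call $P\in X(A)$ \emph{free} if the $d$ classes $[\sigma_iP-O]\in\Jac(X)(\overline K)$ are linearly independent over $\Z$. We call it \emph{$N$-free} if they satisfy no non-trivial relation with coefficients in $[-N,N]$.

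The conjugates of a $1$-free point differ from each other and from $O$. Its components $P_i\in X(L_i)$ are therefore new points, and they define $t$ distinct closed points of $X\setminus\{O\}$. Suppose in addition that $X\to\PP^1$ is a double cover ramified at $O$. Since $\sigma_iP+\sigma_jP\not\sim2O$ for $i\neq j$, the conjugates have distinct images in $\PP^1$, and the $P_i$ are special.
\end{emp}

\begin{theorem}\label{main}
Let $K$ be an infinite field of characteristic $p>0$, let $A$ be an \'etale $K$-algebra, and let $g,N\geq1$. Assume one of the following:
\begin{enumerate}[\rm (i)]
\item $g\geq(p-1)/2$;
\item $p$ is odd and $g=\lfloor(q+1)/4\rfloor$ for some power $q$ of $p$;
\item $p=7$ and $g=1$.
\end{enumerate}
Then there are infinitely many curves $X/K$ of genus $g$, no two isomorphic over $\overline K$, with a point $O\in X(K)$ and an $N$-free point $P\in X(A)$. If $K$ is not algebraic over $\F_p$, then $P$ can be taken free. If $p=2$, or in case {\rm (ii)}, the curves can be taken hyperelliptic and the components of $P$ special.
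\end{theorem}

The proof is completed in \ref{proof} in cases (i) and (ii), and in \ref{seven} in case (iii). It depends on the following lemma.

\begin{lemma}\label{line}
Let $F$ be a perfect field of characteristic $p$, and let $A$ be an \'etale $F$-algebra of degree $d$. Let $\alpha,\beta\in A^*$ and $\gamma\in A$. Choose $\lambda_i\in\overline F$ with $\lambda_i^{q-1}=-\sigma_i(\alpha/\beta^q)$, and assume that $\lambda_1,\dots,\lambda_d$ are linearly independent over $\F_q$. Then the scheme
$$T:=\{(z,c)\in\Res_{A/F}\A^1\times\A^1\ :\ \alpha z^q+\beta z+\gamma=c\}$$
is isomorphic to $\A^1_F$. Over $\overline F$, the map $c:T\to\A^1$ is a Galois cover with group $\F_q^d$, which acts by translation on the functions $z_i:=-\lambda_i\sigma_i(\beta z)$.
\end{lemma}

\begin{proof}
In the coordinates $z_1,\dots,z_d,c$, the equations of $T_{\overline F}$ are
$$z_i^q-z_i=\lambda_i(c-\sigma_i(\gamma)),\qquad i=1,\dots,d.$$
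Thus $T_{\overline F}$ is an $\F_q^d$-torsor over the $c$-line. If it were disconnected, its push-out along some non-zero homomorphism $\F_q^d\to\F_p$ would be trivial. Such a homomorphism has the form $(b_i)\mapsto{\rm Tr}_{\F_q/\F_p}(\sum n_ib_i)$ with $0\neq(n_i)\in\F_q^d$, and the push-out is
$$w^p-w=\sum_i n_i\lambda_i(c-\sigma_i(\gamma)).$$
The right side has degree exactly $1$ in $c$, so this torsor is not trivial. Hence $T$ is smooth and geometrically connected.

The same applies to the scheme $T_0$ obtained by taking $\gamma=0$, which is a one-dimensional subgroup of a vector group. Since $F$ is perfect, $T_0\cong\mathbb G_a$. Finally, $T$ is a torsor under $T_0$, and $H^1(F,\mathbb G_a)=0$.
\end{proof}

\begin{emp}
By a \emph{family} we mean a curve $X$ of positive genus over the rational function field $\F_p(e)$, together with a rational point $O$. It extends to a smooth projective pointed curve over a dense open subset $U$ of $\A^1_{\F_p}$. We write $X_\varepsilon$ for the fiber at a field-valued point $\varepsilon$ of $U$.

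We call the family \emph{rich} if the following holds for every perfect field $k$ of characteristic $p$ and every \'etale $k$-algebra $A$. There exist a field $F=k(u_1,\dots,u_n)^{\pf}$, where the $u_i$ are indeterminates, an element $\varepsilon\in F\setminus k$, and a free point in $X_\varepsilon(A\otimes_kF)$.
\end{emp}

\begin{proposition}\label{criterion}
Let $\alpha,\beta\in\F_p(a)^*$ and $\gamma\in\F_p(a)$, with $\alpha/\beta^q$ non-constant. Let $c=e^{p^m}$ with $m\geq0$, and consider the field
$$\Phi:=\F_p(e,a)[z]/(\alpha(a)z^q+\beta(a)z+\gamma(a)-c).$$
If the function field of a family $X$ embeds in $\Phi$ over $\F_p(e)$, then $X$ is rich.
\end{proposition}

\begin{proof}
The ring $\Phi$ is indeed a field. The defining polynomial is irreducible over $\F_p(c,a)$ because it is linear in $c$, and it remains so over $\F_p(e,a)$ because it is separable.

Let $k$ be perfect and let $b_1,\dots,b_d$ be a basis of an \'etale $k$-algebra $A$. Put $F_0:=k(u_1,\dots,u_d)^{\pf}$, and call $\mathbf a:=\sum u_jb_j\in A\otimes F_0$ the \emph{generic element}. Its conjugates $a_1,\dots,a_d$ are linearly independent linear forms in the $u_j$ over $\overline k$, so they are algebraically independent.

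Apply \ref{line} over $F_0$ to $\alpha(\mathbf a)$, $\beta(\mathbf a)$, and $\gamma(\mathbf a)$. Its hypothesis holds, since the $\lambda_i$ are even algebraically independent. The generic point of $T$ gives $c_0\in F_0(v)\setminus F_0$ and $\mathbf z\in A\otimes F_0(v)$ with
$$\alpha(\mathbf a)\mathbf z^q+\beta(\mathbf a)\mathbf z+\gamma(\mathbf a)=c_0,$$
where $v$ is an indeterminate. Let $F:=F_0(v)^{\pf}$ and $\varepsilon:=c_0^{1/p^m}$. The elements $\varepsilon,a_1,\dots,a_d$ are algebraically independent. Hence $(e,a,z)\mapsto(\varepsilon,\mathbf a,\mathbf z)$ defines a homomorphism $\Phi\to A\otimes F$, and so a point $P\in X_\varepsilon(A\otimes F)$.

The point $\sigma_iP$ is algebraic over $\F_p(\varepsilon,a_i)$, but not over $\F_p(\varepsilon)$. It is therefore not algebraic over $\F_p(\varepsilon,a_j:j\neq i)$. A relation $\sum n_j[\sigma_jP-O]=0$ with $n_i\neq0$ would contradict this, because the map $Q\mapsto n_i[Q-O]$ is finite. Thus $P$ is free.
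\end{proof}

\begin{proposition}\label{specialize}
Let $X$ be a rich family. Let $K$ be an infinite field of characteristic $p$, let $A$ be an \'etale $K$-algebra, and let $N\geq1$. For infinitely many $\varepsilon\in U(K)$, the set $X_\varepsilon(A)$ contains an $N$-free point. If $K$ is not algebraic over $\F_p$, the same holds with a free point.
\end{proposition}

\begin{proof}
Assume first that $K$ is perfect. The data given by richness are defined over a rational function field $K(u_1^{1/p^m},\dots,u_n^{1/p^m})$. Spreading them out, we obtain a dense open $W\subseteq\A^n_K$, a non-constant map $\varepsilon:W\to U_K$, and points $P_w\in X_{\varepsilon(w)}(A)$ for $w\in W(K)$. Let $K_1/K$ be a finite Galois extension splitting $A$, and let $\mathcal J\to W_{K_1}$ be the relative Jacobian. The classes $[\sigma_iP-O]$ are linearly independent sections of $\mathcal J$. Each non-trivial relation holds only on a proper closed subset, so $P_w$ is $N$-free for a Zariski dense set of $w\in W(K)$. On a dense set, $\varepsilon$ takes infinitely many values.

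When $K$ is not algebraic over $\F_p$, we use N\'eron's argument. All of the data descend to an infinite finitely generated subfield, so in this paragraph we may assume that $K$ is such a field. The group $H:=\mathcal J(W_{K_1})$ is then finitely generated, by the Mordell--Weil--Lang--N\'eron theorem. Fix a prime $\ell\neq p$. For $Q\in H$, the finite \'etale cover $[\ell]^{-1}(Q)\to W_{K_1}$ depends only on $Q$ modulo $\ell H$. One connected Galois \'etale cover $W'\to W_{K_1}$ therefore splits all of these covers. By Hilbert irreducibility (\cite{FJ}, 12.2.3 and 13.4.2), the fiber $W'_w$ is connected for a Zariski dense set of $w\in W(K)$. For such $w$, each $K_1$-point of $[\ell]^{-1}(Q)$ above $w$ extends to a section. In particular, if $Q_w=0$, then $Q=\ell Q'$ for some $Q'\in H$ with $Q'_w=0$. The kernel of specialization at $w$ is thus $\ell$-divisible, hence finite, and $P_w$ is free.

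Now let $K$ be arbitrary, and apply the above to $K^{\pf}$ and $A\otimes K^{\pf}$. Take any finite number of the resulting pairs $(\varepsilon,P)$, with distinct $\varepsilon$. Since the family is defined over $\F_p$, we may raise all coordinates to the power $p^m$. For large $m$, this gives distinct elements $\varepsilon^{p^m}\in U(K)$ and points of $X_{\varepsilon^{p^m}}(A)$. Frobenius is an automorphism of $\overline K$ and commutes with the $\sigma_i$, so the relations among the conjugates do not change.
\end{proof}

\section{A family in each genus}\label{families}

\begin{emp}\label{two}
{\bf (Characteristic $2$.)} Let $p=2$ and $g\geq1$. The equation
$$y^2+xy=x^{2g+1}+e$$
defines a hyperelliptic curve of genus $g$ over $\F_2(e)$, with a ramification point $O$ at infinity. This family is rich by \ref{criterion}, with $(a,z)=(x,y)$ and $(\alpha,\beta,\gamma)=(1,a,a^{2g+1})$.
\end{emp}

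\begin{emp}\label{quarter}
{\bf (Genus $\lfloor(q+1)/4\rfloor$.)} Let $p$ be odd. The equation
$$y^2=x(x^{(q+1)/2}+x+e)$$
defines a hyperelliptic curve of genus $\lfloor(q+1)/4\rfloor$, with the ramification point $O=(0,0)$. The substitution
$$x=z,\qquad y=z\Big(a+\frac{z^{(q-1)/2}}{2a}\Big)$$
solves this equation as soon as $z^q/(4a^2)+(a^2-1)z=e$. In the field $\Phi$ defined by this relation, $z$ is transcendental over $\F_p(e)$. So the family is rich by \ref{criterion}.
\end{emp}

A cyclic cover of $\PP^1$ of degree $p$ has genus divisible by $(p-1)/2$. To reach every genus, we use covers of degree $p$ which are not Galois.

\begin{lemma}\label{genus}
Let $k$ be algebraically closed of characteristic $p$. Let $u,h\in k[x]$, where $u$ has degree $D\geq1$ and has $r$ distinct roots, of multiplicities $m_1,\dots,m_r$. Suppose that for some $\eta\in k(x)$, the rational function $h_1:=h-u\eta^q+\eta$ is non-zero of degree $n\in\Z$, and that
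$$M:=D+(q-1)n$$
is positive and prime to $p$. Then $uy^q-y=h$ defines a function field of degree $q$ over $k(x)$, totally ramified above $\infty$, whose genus $g$ satisfies
$$2g=M+(r-1)(q-1)-\sum_{i=1}^r\gcd(m_i,q-1).$$
\end{lemma}

Here the degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{proof}
Put $y_1:=y-\eta$, so that $uy_1^q-y_1=h_1$. Let $\nu$ be a valuation above $\infty$, scaled so that $\nu(x)=-q$. Since $M>0$, the Newton polygon of this equation has a single slope, and
$$\nu(y_1)=D-n=\nu(h_1)+M.$$
The integer $D-n$ is congruent to $M$ modulo $p$, so it is prime to $p$. Hence the equation is irreducible, $\infty$ is totally ramified, $\nu$ is normalized, and $\nu(dy_1)=D-n-1$. Differentiating the equation gives
$$\frac{dy_1}{dx}=u'y_1^q-h_1'=h_1\Big(\frac{u'}{u}-\frac{h_1'}{h_1}\Big)+y_1\frac{u'}{u}.$$
The expression in parentheses is $(D-n)/x+O(x^{-2})$. So the first term on the right has valuation $q-qn$, and the second has larger valuation. It follows that $\nu(dx)=M-q-1$.

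On $\A^1$, the cover is \'etale away from the roots of $u$. Let $\xi$ be a root of multiplicity $m_i$, and put $f:=(q-1)/\gcd(m_i,q-1)$. Adjoining to $k((x-\xi))$ an element $s$ with $s^{q-1}=u$ gives a tame extension of degree $f$. There the equation becomes $(sy)^q-sy=sh$, which splits by Hensel's lemma. One solution $y$ lies in $k[[x-\xi]]$. The other $q-1$ solutions have valuation $-m_i/(q-1)$, so each of them generates this tame extension. The points above $\xi$ thus contribute $q-1-\gcd(m_i,q-1)$ to the degree of $dx$. Adding all contributions gives $2g-2$.
\end{proof}

\begin{emp}\label{odd}
{\bf (Every genus $g\geq(p-1)/2$.)} Let $p$ be odd and let $g\geq(p-1)/2$. We define an integer $D$ and a polynomial $v\in\F_p[x]$ as follows.
\begin{enumerate}[\rm (a)]
\item If $p\nmid2g+3$, let $D:=2g+2$ and $v:=1$.
\item If $p\mid2g+3$, let $D:=2g+6-2p$, and let $v$ be an irreducible quadratic polynomial.
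\end{enumerate}
In case (b), $2g+3$ is an odd multiple of $p$ larger than $p$, so $2g+3\geq3p$; moreover $D+1\equiv4\pmod p$. In both cases, then, $D-\deg v$ is even and at least $p+1$, and $p\nmid D+1$.

We can write $D-\deg v=m_1+m_2$ with $m_1,m_2$ positive and prime to $p-1$. Indeed, for each prime $\ell\mid p-1$ there is a class modulo $\ell$ different from both $0$ and $D-\deg v$. For $\ell=2$ this uses that $D-\deg v$ is even. The Chinese Remainder Theorem then provides $m_1\in[1,p-1]$.

Put $u:=x^{m_1}(x-1)^{m_2}v$, and define $0\neq w\in\F_p[x]$ and $\kappa\in\F_p$ by
$$u=x^pw+\kappa x^{p-1}+(\text{terms of degree less than }p-1).$$
Consider, over $\F_p(c)$, the equation
$$u(x)y^p-y=c\,w(x).$$
We apply \ref{genus} with $q=p$ and $\eta=c^{1/p}/x$. Then
$$h_1=cw-\frac{cu}{x^p}+\frac{c^{1/p}}{x}=\frac{c^{1/p}-\kappa c}{x}+O(x^{-2}).$$
Thus $n=-1$, and $M=D-p+1$ is positive and prime to $p$. We have $r=2$ in case (a) and $r=4$ in case (b), and all multiplicities are prime to $p-1$. Twice the genus is therefore $D+(r-2)(p-1)-r$, which equals $2g$ in both cases.

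Over $\F_p(c)^{\pf}$, the regular projective model is smooth, and its unique point $O$ above $x=\infty$ is rational. Both descend to $\F_p(e)$, where $e=c^{1/p^m}$ with $m$ large. The resulting family is rich by \ref{criterion}, applied with $(a,z)=(x,y)$ and $(\alpha,\beta,\gamma)=(u/w,-1/w,0)$, since $\alpha/\beta^p=-uw^{p-1}$ is not constant.
\end{emp}

\section{Variation in moduli}

As in \cite{LL}, Section 6, we prove that a family varies by finding a place where it does not have potentially good reduction. We use the following standard fact.

\begin{lemma}\label{tree}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field. Let $X$ be a curve over its fraction field having a smooth projective model. Let $\mathcal Z/R$ be any normal projective model of $X$, and let $\Gamma$ be an irreducible component of its special fiber. Then the normalization map $\widetilde\Gamma\to\Gamma$ is injective.
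\end{lemma}

\begin{proof}
By successively blowing up closed points of the smooth model, we obtain a model $\mathcal Z'$ which dominates $\mathcal Z$ (\cite{Liu}, 9.2.7). The reduced special fiber of $\mathcal Z'$ is a tree of smooth curves, one of which is $\widetilde\Gamma$. Suppose that two points of $\widetilde\Gamma$ have the same image in $\mathcal Z$. The fiber of $\mathcal Z'\to\mathcal Z$ through them is connected, since $\mathcal Z$ is normal. It is thus a connected union of components other than $\widetilde\Gamma$, and it meets $\widetilde\Gamma$ twice. This is impossible in a tree.
\end{proof}

\begin{proposition}\label{vary}
For the families \ref{two}, \ref{quarter}, and \ref{odd}, the map from $U$ to the coarse moduli space of curves of genus $g$ (the $j$-line if $g=1$) has finite fibers.
\end{proposition}

\begin{proof}
Otherwise the map is constant. Then $X$ has a smooth model over the integral closure $R$ of $\overline\F_p[[e]]$ in some finite extension of $\overline\F_p((e))$. In each case we exhibit a model over $R$ which contradicts \ref{tree}.

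For \ref{two} and \ref{quarter}, take the double cover of $\PP^1_R$ given by the equation. Its special fiber is given by $y^2+xy=x^{2g+1}$, respectively by $y^2=x^2(x^{(q-1)/2}+1)$. This fiber is integral, so the model is normal, and it has a node at the origin.

For \ref{odd}, let $\mathcal Z$ be the normalization of $\PP^1_R$, with coordinate $x$, in the function field of $X$ over the fraction field of $R$. The scheme $\Spec R[x,y]/(uy^p-y-cw)$ is \'etale over $\A^1_R$, so it is an open subscheme of $\mathcal Z$ by Zariski's Main Theorem. Its special fiber contains the affine curve $uy^{p-1}=1$, which is irreducible because $m_1$ is prime to $p-1$. Let $\Gamma$ be the closure of this curve in $\mathcal Z$. Since $D$ is even, $\widetilde\Gamma$ has $\gcd(D,p-1)\geq2$ points above $x=\infty$.

By going-down, every closed point of $\mathcal Z$ above $x=\infty$ is a specialization of a point of the generic fiber above $x=\infty$. The only such point is $O$, and its closure is a section. So $\mathcal Z$ has a single closed point above $x=\infty$, and $\widetilde\Gamma\to\Gamma$ is not injective.
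\end{proof}

\begin{emp}\label{proof}
{\it Proof of Theorem {\rm \ref{main}} in cases {\rm (i)} and {\rm (ii)}.} In case (i), take the family \ref{two} or \ref{odd}. In case (ii), take the family \ref{quarter}. Proposition \ref{specialize} gives infinitely many fibers $X_\varepsilon/K$ with a point as required. By \ref{vary}, they represent infinitely many isomorphism classes over $\overline K$. The assertion on special points follows from \ref{free}. \qed
\end{emp}

\section{Smaller genus and inseparable extensions}

In this section we use twists of a fixed curve.

\begin{proposition}\label{twist}
Let $g\geq1$. Suppose that $2g=M-\gcd(M,q-1)$ for some power $q$ of $p$ and some positive integer $M$ prime to $p$. Then the equation $x^My^q-y=e$ defines a rich family of genus $g$.
\end{proposition}

\begin{proof}
With $Y:=y/e$, the equation reads $e^{q-1}x^MY^q-Y=1$. This is a twist, by the \'etale group $\mu_M$, of a curve over $\F_p$. So it has a smooth projective model over $\F_p(e)$. Lemma \ref{genus}, with $\eta=0$ and $n=0$, gives the genus. It also shows that there is a unique point $O$ above $x=\infty$. This point is rational on the curve over $\F_p$ and is fixed by $\mu_M$, so it is rational on the twist. Now apply \ref{criterion} with $(\alpha,\beta,\gamma)=(a^M,-1,0)$.
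\end{proof}

\begin{corollary}\label{small}
Assume that $p\leq29$, or that $p-1=2\ell^j$ for some prime $\ell$. Let $L/K$ be a finite separable extension in characteristic $p$. Then for every $g\geq2$, some curve $X/K$ of genus $g$ has a new point over $L$.
\end{corollary}

\begin{proof}
For finite $K$, this holds for every $p$ by \cite{LL}, 8.1. Let $K$ be infinite. By \ref{main}, we may assume that $2g+2\leq p-1$. By \ref{specialize}, it suffices to find $M$ and $q$ as in \ref{twist}.

If $2g+1$ is prime to $p-1$, take $(M,q)=(2g+1,p)$. If it is not, and $p-1=2\ell^j$, then $\ell$ is odd and divides $2g+1$, and we take $(M,q)=(2g+2,p)$. For $p\leq29$, this leaves the pairs $(p,g)=(13,4)$, $(29,10)$, and $(29,3)$. For these we take $(M,q)=(10,13)$, $(22,29)$, and $(9,29^2)$, respectively.
\end{proof}

\begin{proposition}\label{insep}
Let $K$ be a global field of characteristic $p$, and let $L/K$ be any finite extension. If $g$ is as in {\rm \ref{twist}}, then some curve $X/K$ of genus $g$ has a new point over $L$. When $p=2$ or $3$, this applies to every $g\geq1$.
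\end{proposition}

\begin{proof}
Let $L_0$ be the separable closure of $K$ in $L$, and let $[L:L_0]=p^f$. Since $[L:L^p]=p$, the fields between $L_0$ and $L$ are the $L^{p^i}$ with $0\leq i\leq f$. For $\delta\in K^*$, let $C_\delta/K$ be the curve of genus $g$ with smooth affine model $\delta x^MY^q-Y=1$.

By \ref{twist} and \ref{specialize}, some $C_\delta$ has a free point over $L_0$. The function $x$ has $O$ as its only pole, and $Y$ has $O$ as its only zero. The points with $x=0$, and those with $Y\in\overline\F_p$, correspond under $C_\delta\times_K\overline K\cong C_1\times_K\overline K$ to points defined over $\overline\F_p$, so their classes are torsion. Our free point is thus an affine point $(x_0,Y_0)$ with $Y_0\notin\overline\F_p$.

Let $j$ be maximal with $Y_0\in L_0^{p^j}$, and put $n:=j+f$. Choose integers $b,b'$ with $bp^n+b'M=1$, and set
$$Y:=Y_0^{1/p^n},\qquad x:=(\delta^{b'}x_0)^{1/p^n}.$$
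Then $Y\in L\setminus L^p$, and $\delta^bx^MY^q-Y=1$, as one sees by raising to the power $p^n$. The element $x$ is both separable and purely inseparable over $L$, so $x\in L$. The field $K(x,Y)$ contains $K(x_0,Y_0)=L_0$ and is not contained in $L^p$. Hence it equals $L$, and $(x,Y)$ is a new point of $C_{\delta^b}$.

For $p=2$, take $q=2$ and $M=2g+1$. For $p=3$, take $q=3$, and for $M$ whichever of $2g+1$ and $2g+2$ is prime to $3$.
\end{proof}

\section{Genus one}

Let $E$ be the family $y^2=x^3+cx+1$ over $\F_7(c)$. We prove that it is rich by using the group law, which allows us to work over a larger algebra and then take a trace.

\begin{lemma}\label{K3}
Let $\Omega$ be an algebraic closure of the rational function field $\F_7(\lambda)$. Let $z^7-z=\lambda c$, and let $\tau$ be the automorphism $z\mapsto z+1$ of $\Omega(z)/\Omega(c)$. There is a point $\Pi\in E(\Omega(z))$ such that $\tau\Pi-\Pi$ has infinite order.
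\end{lemma}

\begin{proof}
It suffices to show that the rank of $E$ grows from $\Omega(c)$ to $\Omega(z)$. Over $\Omega(c)$, the associated elliptic surface is rational, so the rank is at most $8$. Over $\Omega(z)$, it is a K3 surface $S$, with $21$ fibers of type $\mathrm I_1$ and a fiber of type $\mathrm{III}$ at infinity. By the Shioda--Tate formula, the rank is $\rho(S)-3$. A unirational surface has $\rho=b_2$ by \cite{Shi74}, so the rank is $19$ once we show that $S$ is unirational.

Put $y=1+xw$ and $x=s+w^2/2$. Then $c=2w^4+2w-s^2$, and $\Omega(S)=\Omega(w,s,z)$, with $w$ and $s$ algebraically independent. Choose $b\in\Omega$ with $\lambda^6b^2(b^2-2)^7=-1$. Put $\mu:=\lambda(b^2-2)$, so that $\mu^7=-\lambda/b^2$. In an algebraic closure of $\Omega(S)$, define $v,r,\kappa,\zeta$ by
$$v^2=w,\qquad s=bv+v^7/b+r,\qquad\kappa^7=2\lambda r/b,\qquad\zeta=z-\mu v^2+\kappa v.$$
Expanding $s^2$, we find that
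$$z^7-z=\lambda c=\mu^7v^{14}-\mu v^2-\kappa^7v^7-b^2\kappa^7v-\lambda r^2,$$
and therefore
$$\zeta^7-\zeta=-(\kappa+b^2\kappa^7)v-\lambda r^2.$$
Since $r$ is transcendental over $\Omega$, the coefficient of $v$ is not zero. Thus $r,v,w,s,z$ all lie in $\Omega(\kappa,\zeta)$.
\end{proof}

\begin{proposition}\label{seven}
The family $E$ is rich, and Theorem {\rm \ref{main}} holds in case {\rm (iii)}.
\end{proposition}

\begin{proof}
The point $\Pi$ is defined over $\Lambda(z)$ for some finite extension $\Lambda/\F_7(\lambda)$. Enlarging the field of constants $k_0$ of $\Lambda$, we may assume that $\lambda$ has a pole $Q$ of degree $1$. Choose $\theta\in\Lambda$ with a simple zero at $Q$ and with value $1$ at the other poles of $\lambda$. Then $\Lambda/k_0(\theta)$ is separable. Let $\iota_1,\dots,\iota_m$ be its embeddings in an algebraic closure of $k_0(\theta)$.

We claim that \emph{no non-trivial $\F_7$-linear combination of the $\iota_j(\lambda)$ lies in $\overline\F_7$}. Given $j$, extend the place $\iota_j(Q)$ to a valuation $\nu$ of the algebraic closure. Since $Q$ has local degree $1$ over $k_0(\theta)$, the pull-back of $\nu$ by any other $\iota_i$ is a zero of $\theta$ different from $Q$. So $\iota_j(\lambda)$ is the only one of our $m$ elements with negative valuation, and the claim follows.

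Let $k$ be perfect of characteristic $7$, and let $A$ be an \'etale $k$-algebra. Put $A_1:=A\otimes_{\F_7}k_0$. Let $\mathbf a\in A_1\otimes_kF_0$ be its generic element, as in the proof of \ref{criterion}, with conjugates $a_i$. Using $\theta\mapsto\mathbf a$, form the \'etale $F_0$-algebra
$$B:=(A_1\otimes_kF_0)\otimes_{k_0(\theta)}\Lambda.$$
The conjugates of $\lambda\in B$ fall into blocks of $m$ elements. The $i$-th block is algebraic over $\F_7(a_i)$, and the claim applies to it. In an $\F_7$-linear relation among all the conjugates, the sum over each block lies in $\overline\F_7$, because the $a_i$ are algebraically independent. So the relation is trivial.

Apply \ref{line} to $B$, with $q=7$ and $(\alpha,\beta,\gamma)=(1/\lambda,-1/\lambda,0)$. We obtain $\varepsilon\in F_0(v)\setminus F_0$ and $\mathbf z\in B\otimes F_0(v)$ with $\mathbf z^7-\mathbf z=\lambda\varepsilon$. The homomorphism $\Lambda(z)\to B\otimes F_0(v)$ given by $z\mapsto\mathbf z$ takes $\Pi$ to a point $P'\in E_\varepsilon(B\otimes F_0(v))$. Write $z_n$ and $P'_n$ for the conjugates of $\mathbf z$ and $P'$.

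By \ref{line}, there is an automorphism $\tau_n$ of $\overline F_0(v)/\overline F_0(\varepsilon)$ which adds $1$ to $z_n$ and fixes the other conjugates of $\mathbf z$. It fixes $P'_{n'}$ for $n'\neq n$, while $\tau_nP'_n-P'_n$ has infinite order. Applying $\tau_n-1$ to a relation shows that its $n$-th coefficient vanishes, so $P'$ is free. Let $P\in E_\varepsilon(A\otimes F_0(v))$ be the trace of $P'$. Its conjugates are sums of the $P'_n$ over disjoint non-empty sets of indices, so $P$ is free as well.

Thus $E$ is rich. Since its $j$-invariant is not constant, \ref{specialize} gives case (iii).
\end{proof}

In the remaining characteristics there is an obstruction. The transcendence degree computation below is the lower bound for the essential dimension of $(\Z/3\Z)^r$; compare \cite{BR}.

\begin{proposition}\label{obstruction}
Let $k$ be algebraically closed of characteristic $p$, where $p=0$ or $p\geq11$. Let $r:=\max(p,11)$, $L:=k(x_1,\dots,x_r)$, and $K:=k(x_1^3,\dots,x_r^3)$. If an elliptic curve $E/K$ has a new point over $L$, then $j(E)\in\{0,1728\}$, or $p>0$ and $E$ is supersingular.
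\end{proposition}

\begin{proof}
Let $P\in E(L)$ be new, and assume that $j:=j(E)\neq0,1728$. Write $E$ as $y^2=x^3+a_4x+a_6$. The function $\xi:=a_4x/a_6$ does not depend on the choice of such an equation. Let $G:={\rm Gal}(L/K)=\mu_3^r$, and let $F\subseteq L$ be the field generated over $k$ by $j$ and the $\xi(\sigma P)$, $\sigma\in G$. If $\sigma$ fixes $\xi(P)$, then $\sigma P=\pm P$, so $\sigma^2=1$ and hence $\sigma=1$. Thus $G$ acts faithfully on $F$.

By Kummer theory, $F$ contains an eigenvector for each character of $G$. In particular, it contains elements $x_if_i$ with $f_i\in K^*$, for $i=1,\dots,r$. Their values under the lexicographic valuation $L^*\to\Z^r$ are congruent modulo $3$ to the standard basis, so they are linearly independent. Therefore $F$ has transcendence degree $r$ over $k$.

Suppose that $j\notin k$. Then some $r-1$ of the $\xi(\sigma P)$ are algebraically independent over $k(j)$. The corresponding points, together with the origin, define a dominant rational map $\A^r_k\dashrightarrow M_{1,r}$. But $M_{1,r}$ is not uniruled when $r\geq p\geq11$ (\cite{Saw}, Theorem 3.2), and $M_{1,11}$ has Kodaira dimension $0$ when $p=0$ (\cite{BF}, Theorem 3). So $j\in k$.

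Now $E$ is a quadratic twist $\delta y^2=f(x)$ of an elliptic curve $E_0/k$. Two conjugates $(s_1,y_1)$ and $(s_2,y_2)$ of $P$ have $s_1,s_2$ algebraically independent over $k$. Since $(\delta y_1y_2)^2=f(s_1)f(s_2)$, the field $L$ contains the function field of the Kummer surface of $E_0\times E_0$. This K3 surface is thus unirational, which forces $p>0$. By \cite{Shi77}, Theorem 1.1, a Kummer surface in odd characteristic is unirational only if the abelian surface is supersingular. Hence $E_0$ is supersingular.
\end{proof}

\begin{corollary}\label{sharp}
Let $p$ be a prime or $0$. The following are equivalent.
\begin{enumerate}[\rm (1)]
\item For every infinite field $K$ of characteristic $p$, all finite separable extensions $L_1,\dots,L_t$ of $K$, and every $g\geq1$, there are infinitely many curves $X/K$ of genus $g$, no two isomorphic over $\overline K$, with distinct new points $P_i\in X(L_i)$.
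\item $p\in\{2,3,5,7\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (2). Case (i) of Theorem \ref{main} covers all pairs $(p,g)$ except $(5,1)$, $(7,2)$, and $(7,1)$. The first two fall under case (ii) with $q=p$, and the last is case (iii).

If (2) fails, take $L/K$ as in \ref{obstruction}, with $L_1=L$, $L_2=K$, and $g=1$. A curve as in (1) is then an elliptic curve with a new point over $L$, and its $j$-invariant lies in a finite set.
\end{proof}

\end{document}
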